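# Precursory versus abrupt time-to-failure at weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the thermal fuse model, each bond of a random resistor network heats up as the $b$-th power of its current until it blows. Simulations have suggested that the resistance depends on the time-to-rupture divided by the disorder amplitude $\Delta$, and that rupture is critical whenever $\Delta>0$. We prove the scaling law as $\Delta\to0$, and show that the nature of the rupture depends on $b$. We take a square lattice of size $L$ loaded along an axis, keep all Kirchhoff interactions, and let $\Delta$ be at most a small inverse power of $L$. For every $b\le2$, as many as $L^{2-o(1)}$ fuses have blown at a time before rupture that is arbitrarily large compared with $\Delta$. For every sufficiently large $b$, the whole process lasts less than $\Delta$, and the resistance is asymptotically unchanged until a time $\Delta/L$ before rupture. This second regime has no critical region, although the disorder is non-zero.

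## I. Precursory versus abrupt rupture in heterogeneous media

A solid under constant load may announce its failure through widespread damage and softening. It may also stay almost intact until a crack runs through it. Only the first behavior leaves room for prediction. When stress amplification is bounded, the amount of disorder selects between the two [1].

Sornette and Andersen [2] examined unbounded amplification in the thermal fuse model [3], which has an experimental counterpart in conducting composites [4]. For heating exponents $b=1/2$ and $b=2$, they collapsed their simulated resistances onto
$$
R=(\tau/\Delta^\delta)^{-\alpha}\,G(\tau/\Delta^\delta,\ \tau L^{1/\nu}),\qquad \tau=(t_r-t)/t_r, \tag{1}
$$
where $t_r$ is the rupture time. The best collapse gave $\delta=1$, in agreement with a dimensional argument. They inferred that rupture is critical at any non-zero disorder, with $R\sim(\tau/\Delta)^{-\alpha}$ for $L^{-1/\nu}\ll\tau\ll\Delta$.

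Simulations including heat diffusion later found the power law again at $b=2$ [5]. For quasi-static fuse networks, on the other hand, scaling arguments and simulations indicate that nucleation always prevails in large systems [6]. We know of no proof of either behavior in the thermal fuse model.

## II. The case of accumulating damage with long-range elasticity

A heuristic argument shows why $b$ should matter. An isolated crack of length $\ell$ carries a current of order $\sqrt\ell$ at its tips, which suggests a tip speed $\ell^{b/2}$.

- For $b>2$, the integral $\int^\infty\ell^{-b/2}d\ell$ converges. The first cracks can cross the sample before the rest is damaged.
- For $b\le2$, it diverges. Damage has time to appear everywhere.

This idea is not new. For the annealed model [7], where bonds break randomly at a rate given by a power of their load, Curtin and Scher [8] obtained this threshold from an approximate theory compared with simulations. The value 2 also separates two regimes for a single fatigue crack [9], and disorder was added in [10] with breaking restricted to one line.

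Neither half of the argument is a proof. Interacting cracks can produce currents far larger than $\sqrt\ell$. A crack can also be screened, or blunted by damage on its sides. Moreover, the first fuses blow in rare correlated regions, related to the funnel-shaped defects of [11].

We overcome the first difficulty with an inequality valid for arbitrary arrays of parallel cracks. It extends the square-root law known for one discrete crack [12]. We overcome the second by combining a maximum principle with the finite heat that a fuse can absorb. The use of random-walk hitting estimates to control growth goes back to Kesten [13].

## III. Model and results

### A. Definitions and statements

Fuses occupy the bonds of $(\mathbb Z/L\mathbb Z)^2$, oriented upward and to the right. Their conductances are $g_e=1+\Delta\eta_e$, with $\eta_e$ independent and uniform on $[-\frac12,\frac12]$. Let $u$ be the flow equal to 1 on vertical bonds and 0 on horizontal bonds. Let $\mathcal Z$ be the space of flows that are conserved at every node and orthogonal to $u$.

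When the set of blown fuses is $K$, the current $I$ minimizes $\sum_e I_e^2/g_e$ among the flows in $u+\mathcal Z$ that vanish on $K$. This is Kirchhoff's problem with total current $L$ through each row of vertical bonds. The resistance $R$ is the minimum divided by $\sum_eu_e^2$, and $R_0$ is its initial value. Temperatures obey
$$
dT_e/dt=|I_e|^b/g_e,\qquad T_e(0)=0, \tag{2}
$$
and a fuse blows when $T_e=1$. We write $t_1$ for the time of the first blow and $N(t)$ for the number of blown fuses. Rupture occurs when no admissible flow remains.

We call this the *axial* geometry. The *tilted* geometry is the lattice at $45^\circ$ between two bus bars, periodic sideways. There $u=1$ on every bond, and $\mathcal Z$ consists of the flows with no net current between the bars.

**Theorem 1 (scaling with disorder).** *Fix $L\ge3$ and $b>0$. Exclude $b=1$ in the tilted geometry, and finitely many values of $b$ in the axial geometry. For almost every $\eta$, there is a non-constant step function $\mathcal R_L$ such that, away from its jumps,*
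$$
R\big(t_r(1-\Delta x)\big)\longrightarrow\mathcal R_L(x)\qquad(\Delta\to0,\ x>0).
$$

Thus $\delta=1$ exactly, in particular for the lattice and exponents simulated in [2].

The next two theorems concern the axial geometry. "With high probability" means with probability tending to 1 as $L\to\infty$, uniformly over the stated range of $\Delta$.

**Theorem 2 (precursory rupture).** *Let $0<b\le2$, $\kappa>0$ and $0<\Delta\le L^{-\kappa}$. For every $\epsilon>0$ and $M>0$, with high probability,*
$$
N\ge L^{2-\epsilon}\quad\text{and}\quad R/R_0-1\ge L^{-\epsilon}\qquad\text{at time } t_r-M\Delta .
$$

**Theorem 3 (abrupt rupture).** *There are absolute constants $b_0,c,C>0$ with the following property. If $b\ge b_0$ and $0<\Delta\le L^{-5/b}$, then with high probability $t_r-t_1\le e^{-cb}\Delta$ and $N(t_r)\le L^{1+C/b}$. Moreover,*
$$
N\le L^{C/b}\quad\text{and}\quad R/R_0-1\le L^{-2+C/b}\qquad\text{at time } t_r-\Delta/L .
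$$

For $b\ge b_0$, the master curve therefore becomes flat: $\mathcal R_L(x)\to1$ in probability for each $x>0$, apart from the countably many values of $b$ excluded by Theorem 1. Theorem 3 also contradicts the power law predicted by (1), for any $\alpha>0$ and $\nu<b/5$. To see this, take $\Delta=L^{-5/b}$ and $\tau=\Delta L^{-\epsilon}$ with $\epsilon$ small.

Below, $c$ and $C$ are positive constants that may change from line to line, and $L$ is taken large after all other parameters are fixed. Constants written explicitly as $c$ or $C$ are uniform in $b\ge4$.

### B. The current field and the disorder exponent

Let $P$ be the orthogonal projection onto $\mathcal Z$. Minimality gives a vector $U$, supported on $K$, such that $I/g+U\perp\mathcal Z$. Thus $I/g+U$ is locally the gradient of a potential, and $U_e$ is the voltage across the blown fuse $e$. Since $PI=I-u$,
$$
I=u-PU+F,\qquad F=P\big[(1-1/g)I\big]. \tag{3}
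$$

In the axial geometry, label vertical bonds by points $z=(z_1,z_2)$. Between vertical bonds, $P$ is convolution by a kernel $p_L$ with symbol
$$
\hat p(k)=\frac{\sin^2(k_1/2)}{\sin^2(k_1/2)+\sin^2(k_2/2)},\qquad \hat p(0)=0 .
$$
Let $p$ be the corresponding kernel on $\mathbb Z^2$. Then
$$
|P_{ef}|\le\frac C{(1+|e-f|)^2},\qquad p_L=p+O(L^{-2}),\qquad p(v)=\frac{v_2^2-v_1^2}{2\pi|v|^4}+O(|v|^{-3}). \tag{4}
$$
The last formula is the standard expansion for second differences of the lattice Green function [14, §4.4]. For the other two, cut the symbol of $P$ smoothly into dyadic pieces $|k|\approx\varrho$. Each piece has kernel $O(\varrho^2(1+\varrho|v|)^{-3})$, and summing gives the decay. For $\varrho>1/L$ the periodic images of a piece total $O(\varrho^{-1}L^{-3})$, while the lower modes contribute $O(L^{-2})$.

The flow $PU$ is conserved at nodes, and $PU-U$ has zero circulation around every plaquette. Combining these two relations gives:

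**(H)** The vertical component of $PU$ is discrete harmonic at every vertical bond whose two plaquettes carry no $U$. If $U$ lives on vertical bonds, then $\nabla^2(PU)=\partial_1^2U$ on vertical bonds.

By (4), $P$ has norm at most $C\log L$ on bounded vectors. Iterating (3) with $U=0$, the initial heating rate of a *loaded* bond, meaning one with $u_e=1$, is
$$
h_e=1+b\Delta\zeta_e+O_b(\Delta^2\log^2L),\qquad \zeta=P(\eta u)-\eta/b . \tag{5}
$$
An unloaded bond initially carries a current $O(\Delta\log L)$. At fixed $L$, the same expansion holds in the tilted geometry.

**Proof of Theorem 1.** Put $t=1+\Delta s$. Define a process without $\Delta$ on the loaded bonds, in which $D_e$ stands for $(T_e-1)/\Delta$. Until the first blow, $D_e=s+b\zeta_e$. Afterwards $dD_e/ds=|J_e|^b$, where $J$ is the current in the damaged network with unit conductances. A fuse blows when $D_e=0$. Some loaded fuse carries current until rupture, so the process terminates.

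Exclude those $b$ for which $1/b$ is an eigenvalue of $P$ restricted to the loaded bonds. In the tilted geometry this restriction is the projection $P$ itself, so only $b=1$ is excluded. The vector $\zeta$ then has a density.

Given the order of earlier blows, the next blowing time of a current-carrying fuse $e$ is linear in $\zeta$. It involves $\zeta_e$ with a non-zero coefficient, and otherwise only the fuses already blown. Ties therefore lie in finitely many hyperplanes and have probability zero.

For each of the finitely many sets $K$, we have $I=J+O(\Delta)$. By (5) and induction on the blows, the true process follows the same order for small $\Delta$, at times $1+\Delta s_j+o(\Delta)$. Unloaded fuses receive heat $O(\Delta^b+\Delta)$ and survive. The resistances converge at each step. The first blow raises the limiting resistance without causing rupture, so the limit is not constant. ∎

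### C. Hot spots

From now on the geometry is axial. We have $\zeta_z=\sum_va(v)\eta_{z+v}$ with $a=p_L-\delta_0/b$. By (4),
$$
|\zeta_z|\le C\log L,\qquad|\zeta_z-\zeta_{z'}|\le C\log(2+|z-z'|). \tag{6}
$$
Define
$$
\phi(y)=\log\frac{\sinh(y/2)}{y/2},\qquad \Lambda(\lambda)=\log\mathbb E\,e^{\lambda\zeta_z}=\sum_v\phi(\lambda a(v)),\qquad r_0=\log^2L .
$$

**Lemma 1.** *For fixed $\sigma\in(0,2)$, there are a level $q_\sigma$ and a number $\lambda\asymp\sigma\log L$ such that:*

*(a) $\Lambda(\lambda)-\lambda q_\sigma=-\sigma\log L$. Hence $\mathbb P(\zeta_z\ge q_\sigma+y)\le L^{-\sigma}e^{-\lambda y}$ for all real $y$.*

*(b) Fix $j$ and $y$. For $j$ bonds at mutual distances above $2r_0$, the probability that all have $\zeta\ge q_\sigma+y$ is at most $C_j(L^{-\sigma}e^{-\lambda y})^j$.*

*(c) With high probability, at least $L^{2-\sigma-o(1)}$ bonds have $\zeta\ge q_\sigma-o(1)$.*

*(d) $q_{\sigma'}-q_\sigma\ge c\log(\sigma'/\sigma)$ for $\sigma'>\sigma$.*

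*Proof.* We use Cramér's change of measure. Since $0<\phi''(y)\le\min(1,y^{-2})$, (4) gives $\Lambda''(\lambda)\le C/\lambda$. For $C\le\lambda\le\log^2L$, at least $c\lambda$ sites have $\lambda a(v)\in[c,C]$, so also $\Lambda''\ge c/\lambda$.

Put $q=\Lambda'$ and $n=\lambda q-\Lambda$. Then $dn=\lambda\,dq=\lambda\Lambda''d\lambda$. For large $\lambda$ in this range, it follows that $n\asymp\lambda$ and $dq/d\log n\asymp1$. Choosing $n=\sigma\log L$ gives (a) and (d).

Under the measure weighted by $e^{\lambda\zeta_z}$, the variable $\zeta_z$ has mean $q$ and variance $O(1/\lambda)$. Chebyshev's inequality yields
$$
\mathbb P(\zeta_z\ge q-\lambda^{-1/3})\ge\tfrac12e^{-n-\lambda^{2/3}} .
$$
Now truncate the sum defining $\zeta_z$ at $|v|\le r_0$. By Hoeffding's inequality, the error exceeds $1/\log L$ with probability at most $2e^{-c\log^2L}$. Truncated variables more than $2r_0$ apart are independent. This gives (b), and gives (c) on a sublattice of spacing about $3r_0$. ∎

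Call a vertical bond *hot* if $\zeta_z\ge\zeta_{\max}-b^{-3}$, and put $\gamma=b^{-2}$.

**Lemma 2.** *For $b\ge b_0$, with high probability there are at most $L^\gamma$ hot bonds. Any two of them are either vertical neighbors or lie in rows at least $L^{1-\gamma}$ apart.*

*Proof.* Let $\epsilon=b^{-3}$ and $q=q_{2-\epsilon}$. By Lemma 1(c), hot bonds have $\zeta\ge q-2\epsilon$. For a given bond this has probability at most $L^{-2+C\epsilon}$, which bounds their number. By Lemma 1(b), the expected number of pairs at distance above $2r_0$, in rows closer than $L^{1-\gamma}$, is at most $CL^{C\epsilon-\gamma}\to0$.

Consider a pair with offset $w$, where $0<|w|\le2r_0$ and $w\ne(0,\pm1)$. Chernoff's bound for the average of the two variables gives probability at most $L^{-2+C\epsilon}e^{-\mathcal G}$, where
$$
\mathcal G=\sum_v\Gamma\big(\lambda a(v),\lambda a(v-w)\big),\qquad\Gamma(y,y')=\frac{\phi(y)+\phi(y')}2-\phi\Big(\frac{y+y'}2\Big).
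$$
It suffices to show $\mathcal G\ge c\lambda$. A union bound over the $O(L^2r_0^2)$ pairs then finishes the proof when $\epsilon$ is small. By convexity, $\Gamma$ is non-negative and increases as its arguments move apart. Also $\Gamma(y,-y)=\phi(y)\ge c\min(y^2,|y|)$. Let $w_0$ be a large constant.

*Case $|w|>\sqrt\lambda$.* By (4), at least $c\lambda$ sites at distance a small multiple of $\sqrt\lambda$ from the origin satisfy $|\lambda a(v-w)|\le C$ and $\lambda a(v)\ge C+1$. Each contributes at least $c$.

*Case $w_0<|w|\le\sqrt\lambda$.* Move a distance $10|w|$ from $w/2$ along the diagonal that makes the larger angle with the line of $w$. At this point the form $v_2^2-v_1^2$ has opposite signs at $v$ and $v-w$, both of size comparable to $|w|^2$. By (4), on $c|w|^2$ nearby sites the two coefficients have opposite signs and moduli at least $c|w|^{-2}$. Hence $\mathcal G\ge c|w|^2\phi(c\lambda/|w|^2)\ge c'\lambda$.

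*Case $|w|\le w_0$.* One site with opposite signs is enough. The symbol shows that $p$ is even in each coordinate and that $p(v_1,v_2)+p(v_2,v_1)=\delta_0(v)$. So $p(0)=\frac12$, and $p$ vanishes elsewhere on the diagonals. By (H) and the maximum principle, $p>0$ for $|v_2|>|v_1|$. Consequently $p<0$ for $|v_1|>|v_2|$. Since $a(0)\ge\frac14-o(1)$, the site $v=(w_1,0)$ works if $w_1\neq0$. The site $v=(1,w_2)$ works if $w_1=0$ and $|w_2|\ge2$. ∎

### D. Precursors for $b\le2$

Suppose $U$ lives on vertical bonds in $n+1$ consecutive columns, on $\mathbb Z^2$ or on a much larger torus. Since $\hat p\ge\frac12\sin^2(k_1/2)$, the Poincaré inequality gives
$$
\langle U,PU\rangle\ge\tfrac18|\partial_1U|_2^2\ge c\,(n+1)^{-2}|U|_2^2 . \tag{7}
$$
Thus, for a finite set $K$ of vertical bonds in $\mathbb Z^2$, there is a unique $U$ on $K$ with $p*U=1$ on $K$. The vertical current without disorder is $J=1-p*U$.

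**Lemma 3 (arcsine inequality).** *We have $J\ge0$ and $U\ge0$. If $K$ lies in columns $0,\dots,n$, then in every row*
$$
\sum_{j=0}^n\nu_j\,J(j,z_2)\le1,\qquad\nu_j=4^{-n}\binom{2j}{j}\binom{2n-2j}{n-j}. \tag{8}
$$
*If $K\subset\{|z_1|\le X,\ |z_2|\le Y\}$ with $X\ge1$, then*
$$
J(z)^2-1\le\begin{cases}CX/\max(1,|z_1|-X),&|z_1|>X,\\[2pt] CX^4/\max(1,|z_2|-Y),&|z_2|>Y.\end{cases} \tag{9}
$$

*Proof. Positivity.* Work first on a large torus. By (H), $W=J+U$ satisfies
$$
\partial_1^2W+\partial_2^2(\mathbf 1_{K^c}W)=0 .
$$
This is the stationarity equation of a random walk that can always jump horizontally, but jumps vertically only when it is off $K$. The walk is irreducible, so $W$ has constant sign. The sign is positive because $J$ has mean 1. Let $L\to\infty$, using (4) and (7).

*The inequality.* Comparing residues gives
$$
\mathcal H(x):=\sum_{j=0}^n\frac{\nu_j}{x-j}=\frac{\prod_{i=1}^n(x-i+\frac12)}{\prod_{j=0}^n(x-j)} .
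$$
Hence $\sum\nu_j=1$. Moreover $\mathcal H$ vanishes at the half-integers in $(0,n)$, is positive for $x>n$, and is negative for $x<0$.

With $\omega=|\sin(k_1/2)|$, the Fourier transform of $p(\cdot,m)$ is
$$
\omega\cdot(1+\omega^2)^{-1/2}\big(\sqrt{1+\omega^2}-\omega\big)^{2|m|}.
$$
The first factor is the transform of $\frac1{2\pi}[(x+\frac12)^{-1}-(x-\frac12)^{-1}]$. The remaining product is a positive mixture of the functions $e^{-t\omega^2}$. Indeed,
$$
(1+\omega^2)^{-1/2}=\int_0^\infty \frac{e^{-t(1+\omega^2)}}{\sqrt{\pi t}}\,dt,\qquad\big(\sqrt{1+\omega^2}-\omega\big)^2=\mathbb E\,e^{-4\omega^2\mathcal T},
$$
where $\mathcal T$ is the passage time from 0 to 1 of a walk jumping at rate 1 in each direction. This product is therefore the transform of a mixture $\pi_m$ of one-dimensional lattice heat kernels. In particular, $\pi_m$ is even and non-increasing in $|x|$.

Place $\nu$ on the chosen row. At vertical distance $m$ from it,
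$$
(p*\nu)(x,m)=\frac1{2\pi}\sum_{h\in\mathbb Z+1/2}\mathcal H(h)\big[\pi_m(x-h+\tfrac12)-\pi_m(x-h-\tfrac12)\big].
$$
For $0\le x\le n$, every term is non-negative. Now (8) follows from the identity
$$
\langle\nu,J\rangle+\langle p*\nu,U\rangle=1 . \tag{10}
$$

*Consequences.* We may take $X$ to be an integer. Let $z_1=X+D$ with $1\le D\le X$. Harnack's inequality [14, §6.3] gives $J\ge cJ(z)$ on the $\lceil D/4\rceil$ sites of the row that end at $z$. Apply (8) to the columns from $-X$ to $z_1$. Those sites have total weight at least $c\sqrt{D/X}$, so $J(z)^2\le CX/D$.

Next apply (10) to the columns from $-X$ to $X$. By (4), $p*\nu\ge cX^{-2}$ in these columns at heights between $C_1X$ and $(C_1+1)X$, for a large constant $C_1$. The row carrying $\nu$ is arbitrary. Hence every band of $X$ rows carries a total $U$ of at most $CX^2$.

Summing (4) over bands gives $|J-1|\le CX/D$ at horizontal distance $D\ge X$ from the box. It gives $|J-1|\le CX^2/D$ at vertical distance $D\ge1$. These bounds imply (9). ∎

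**Proof of Theorem 2.** Fix a small $\sigma$ and put $q=q_\sigma$. Call a vertical bond a *seed* if $\zeta_z\ge q$. By Lemma 1(a), there is a constant $S>M/b$ such that $\zeta_{\max}\le q+S$ with high probability. We follow the process over the times
$$
t=1-b\Delta(q+S+1-s),\qquad0\le s\le S .
$$
By (5), nothing has blown at $s=0$. At that time every vertical non-seed has
$$
1-T_z\ge b\Delta\,(S+1-o(1)). \tag{11}
$$

*Step 1: grouping the seeds.* Let $\mu$ be a large constant, fixed in Step 3, and put $k=6e^{\mu S}$. Choose a maximal family of seeds at mutual distances above $2r_0$. The discs of radius $2r_0$ around them cover all seeds. Fix an integer $n_0>4/\sigma$. By Lemma 1(b), with high probability no disc of radius $L^{\sigma/4}$ contains $n_0$ of these centers.

Whenever two discs with radii $r\ge r'$ have centers closer than $r^{4k}$, replace them by the disc of radius $2r^{4k}$ about the first center. A disc made from fewer than $2n_0$ original discs has radius at most a fixed power of $\log L$. So no disc ever contains $n_0$ original centers. We end with centers $c_i$ and radii $r_i\geq 2r_0$. The numbers $\rho_i=r_i^k$ are bounded by a power of $\log L$, and
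$$
|c_i-c_j|\ge\max(\rho_i,\rho_j)^4 .
$$

Around $c_i$ take a growing box with half-sides
$$
X_i(s)=r_i^{\exp(\mu s)},\qquad Y_i(s)=(1+s)X_i(S)^5 .
$$
Both are at most $\rho_i$. We claim that only vertical fuses inside these boxes blow for $s\le S$. Consider the process up to the first violation.

*Step 2: the boxes decouple.* Let $U^{(i)}$ be the part of $U$ in box $i$. If $c_i$ is the center nearest to $e$, write
$$
I_e=u_e-(PU^{(i)})_e+\varepsilon_e,\qquad\varepsilon_e=F_e-\sum_{j\ne i}(PU^{(j)})_e,
$$
and put $E=\max|\varepsilon_e|$. On the blown fuses of box $j$, we have $PU^{(j)}=1+\varepsilon$. By (7),
$$
|U^{(j)}|_2\le C\rho_j^3(1+E),\qquad|U^{(j)}|_1\le C\rho_j^4(1+E).
$$
So all currents are at most $(1+E)$ times a power of $\log L$, and $|F_e|\le L^{-\kappa/2}(1+E)$.

At most $n_0$ centers lie within $L^{\sigma/4}$ of $e$. By (4), each one other than $c_i$ contributes at most $C\rho_i^{-4}(1+E)$ to $\varepsilon_e$. The more distant centers have density $O(L^{-\sigma/2})$ and contribute at most $L^{-\sigma/3}(1+E)$ in total. It follows first that $E\le1$, and then that $|\varepsilon_e|\le C\rho_i^{-4}$.

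Let $J^{(i)}$ be the current of Lemma 3 for the blown fuses of box $i$ alone. Applying (4) and (7) once more, for each vertical bond $z$ nearest to $c_i$ we get
$$
|I_z-J^{(i)}(z)|\le C/\rho_i=o(1). \tag{12}
$$

*Step 3: the damage stays in the boxes.* A horizontal fuse receives heat $o(1)$, since its current is polylogarithmic during a time $O(\Delta)$ and was small before.

Let $z$ be a vertical bond outside the boxes at time $s$. It is not a seed. Use coordinates centered at the nearest $c_i$ and drop the index $i$. Because $b\le2$, (12) bounds its heating rate by $(1+o(1))\max(1,J^2)$.

If $|z_1|>X(s)$, use (9) and $dX/ds=\mu X\log X$:
$$
\int_0^s(J^2-1)_+\,ds'\le\frac C\mu\int_r^{X(s)}\frac{dX}{\log X\,\max(1,|z_1|-X)}\le\frac{C'}\mu .
$$
The last bound follows by splitting the integral at $X=|z_1|/2$. Here $C'$ is absolute, and we choose $\mu=2C'$. If $|z_2|>Y(s)$, the second line of (9) bounds the left side by $O(\log X(S)/X(S))=o(1)$.

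In either case, $z$ has gained heat at most $b\Delta(S+\frac12+o(1))$. By (11) it cannot blow. This proves the claim. In particular no row is severed, so rupture occurs after $s=S$.

*Step 4: counting.* By Lemma 1(c) and (d), at least $L^{2-C_M\sigma}$ bonds have $\zeta\ge q+M/b+2$. Here $C_M$ does not depend on the small number $\sigma$.

The box of each such bond contains a blown fuse by time $s=S-M/b$. Otherwise (12) would give it current $1+o(1)$ throughout, and by (5) it would itself have blown. Boxes have polylogarithmic area. Choosing $\sigma$ small therefore gives $N(t_r-M\Delta)\ge L^{2-\epsilon/2}$.

Finally, let $I^0$ be the initial current. Its minimality gives
$$
L^2(R-R_0)=\sum_e(I_e-I_e^0)^2/g_e . \tag{13}
$$
At time $s=S-M/b$, each blown fuse contributes at least $\frac12$ to this sum. Since $R$ is non-decreasing, the resistance bound follows. ∎

### E. Abrupt rupture for large $b$

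**Proof of Theorem 3.** By Lemma 2, the hot bonds form at most $L^\gamma$ clusters, each a single bond or a vertical pair. Enclose each cluster in a *strip* of two adjacent rows. Strips are at least $d=\frac12L^{1-\gamma}$ apart. The horizontal bonds between the two rows form the *middle line* of the strip.

A *tip* is an intact vertical bond with a blown neighbor in its row. A *channel bond* is a horizontal bond whose two plaquettes each have a blown vertical side. We shall prove that only hot bonds, tips and channel bonds ever blow. By (5), the first fuse to blow is hot.

Let $t'$ be the first time any other fuse blows, or $t_r$ if none does. Before $t'$, each row of a strip contains at most one crack, and this crack passes through the column of the cluster. The blown vertical bonds of strip $i$ thus form a connected set with at most four tips. Let $\ell_i$ be the number of columns that this set meets. Channel bonds lie on middle lines, and the vertical sides of their plaquettes are blown or are tips.

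*Step 1: the heat budget.* For a function of time, put $\|f\|=(\int_{t_1}^{t'}|f|^bdt)^{1/b}$. Let $\theta_e=1-T_e(t_1)$. Equation (2) implies
$$
\|I_e\|^b\le2\theta_e\le2 . \tag{14}
$$
For vertical bonds, (5) gives
$$
\theta_z=b\Delta\,(\zeta_{\max}-\zeta_z+o(1)). \tag{15}
$$

By Minkowski's inequality, (4) and (14), we have $\|F_e\|\le C\Delta\log L$. Since $\Delta\le L^{-5/b}$, the maximum $F^*=\max_e|F_e|$ satisfies
$$
\|F^*\|^b\le2L^2(C\Delta\log L)^b\le\Delta L^{-5/2}. \tag{16}
$$
Put $\tilde I=u-PU=I-F$. By (6) and (14)–(16), every vertical bond has
$$
\|\tilde I_z\|\le B:=C(b\Delta\log L)^{1/b}.
$$

*Step 2: horizontal fuses.* Consider a horizontal bond $e$ during the time in which it is not a channel bond. One of its plaquettes has no blown side throughout this time. If $e$ is off the middle lines, choose the plaquette facing away from the nearest strip. Move vertically through plaquettes in this direction, up to a line halfway between consecutive strips.

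The circulation of $\tilde I$ around each plaquette vanishes. So each step changes the horizontal component by a difference of neighboring vertical components. These are harmonic outside the strips, by (H). At the center of a disc of radius $j$, a difference of a harmonic function is a linear combination of boundary values, with coefficients of total modulus at most $C/j$ [14, §6.3]. The step at distance $j$ from the strip therefore has norm at most $CB/(1+j)$.

On the halfway line, the horizontal component of $\tilde I$ sums to zero. By current conservation, its consecutive values differ by a vertical difference, of norm at most $CB/d$. Altogether $\|\tilde I_e\|\le CB(\log L+L/d)$, and hence
$$
\|I_e\|^b\le\Delta L^{2/b}\le L^{-3/b}.
$$
As $T_e(t_1)=o(1)$, such a fuse cannot blow.

Let $A(t)$ be the largest modulus of the current over all bonds not on middle lines. Summing the preceding bounds gives
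$$
\|A\|^b\le\Delta L^3 . \tag{17}
$$

*Step 3: hitting a tip.* Run simple random walk on the vertical bonds. Absorb it on the blown bonds and tips of strip $i$, and possibly on those of other strips. Let $H(z,y)$ be the probability that the walk from an unabsorbed site $z$ ends at the tip $y$ of strip $i$. Put $r_y=\min(|z-y|,\ell_i)$.

In each dyadic annulus about $y$ of radius below $r_y/10$, the walk has probability at least $c$ of making a circuit before crossing inward. Such a circuit meets the connected blown set. This is the weak Beurling estimate:
$$
H(z,y)\le C(1+r_y)^{-\beta_0} \tag{18}
$$
for an absolute $\beta_0\in(0,1]$.

Before reaching a tip, the walk must visit an unabsorbed neighbor of a tip. From there, a blown bond can be reached in at most four steps that avoid tips. If the site is next to a tip in its own row, leave the strip, take two sideways steps, and re-enter. Otherwise, one sideways step and one vertical step suffice. Hence $\sum_yH(z,y)\le1-4^{-4}$.

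There are at most four tips. Treating bounded and large $r_y$ separately, we obtain absolute constants $\beta,c>0$ such that
$$
\sum_yH(z,y)(1+r_y)^\beta\le1-c . \tag{19}
$$

*Step 4: the tips dominate the vertical currents.* Suppose $\ell_i\ge1$. Let $z$ be an intact vertical bond, not a tip, at distance at least $d/3$ from every other damaged strip. We claim that
$$
|I_z|\le\max\Big\{\mathcal N,\ \max_{y\text{ tip of }i}(1+r_y)^{-\beta}|I_y|\Big\},\qquad\|\mathcal N\|^b\le\Delta L^{-2}, \tag{20}
$$
where $\mathcal N=C(F^*+L^{-\beta_0/3}A)$. The bound on $\|\mathcal N\|$ follows from (16) and (17) when $b$ is large.

Call a strip $j\ne i$ *short* if $\ell_j\le\sqrt L$. Enclose its damage in a rectangle with intact sides, none of them along a middle line. The potential varies by at most $C\ell_jA$ along the boundary. By the maximum principle, the same holds inside. On nodes disconnected from the boundary, the potential is free and we choose it in this range.

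Thus the part $U^{(j)}$ of $U$ in this strip satisfies $|U^{(j)}|_1\le C\ell_j^2A$. By (4), the short strips together produce a field of at most $CL^{1+\gamma}A/d^2\le L^{-1/2}A$ at distance $d/3$ or more from them.

Remove this field from $\tilde I$. By (H), the resulting vertical component is harmonic except on the blown bonds and tips of strip $i$ and of the remaining long strips. On those sites, and at $z$, it differs from $I$ by at most $F^*+L^{-1/2}A$. Represent it by the absorbed walk.

By (18), the walk ends at a tip of another long strip with probability at most $CL^{\gamma-\beta_0/2}\le L^{-\beta_0/3}$. Since $I=0$ on blown bonds,
$$
|I_z|\le\sum_{y\text{ tip of }i}H(z,y)|I_y|+2F^*+3L^{-\beta_0/3}A .
$$
Together with (19), this proves (20).

*Step 5: no other vertical fuse blows.* Let $z$ be neither hot nor a tip before $t'$. If a damaged strip lies within $d/3$ of $z$, apply (20) with that strip. Otherwise apply it with the strip that was damaged first. At most two strips are used in the course of time.

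For $y$ in one of these strips, let $n_y$ be its horizontal distance from the cluster. While $y$ is a tip, $1\le n_y\le\ell_i$. So $r_y\ge r_y^*:=\min(|z-y|,n_y)\ge1$.

Apply (6) and (15) twice, comparing $y$ once with $z$ and once with a hot bond. This gives
$$
\theta_y\le\theta_z+Cb\Delta\log(2+r_y^*).
$$
At most $Cj$ bonds of a strip have $j\le r_y^*<j+1$. By (14) and (20),
$$
\|I_z\|^b\le\Delta L^{-2}+2\sum_y(1+r^*_y)^{-\beta b}\theta_y\le\Delta L^{-2}+C2^{-\beta b}(\theta_z+b\Delta).
$$
Because $z$ is not hot, $\theta_z\ge\Delta/(2b^2)$. For $b\ge b_0$ the right side is below $\theta_z/4$, so $z$ does not blow.

Steps 2 and 5 show that only hot bonds, tips and channel bonds blow, and that $t'=t_r$. All damage lies in the strips, so $N(t_r)\le3L^{1+\gamma}$.

*Step 6: the time to rupture.* Suppose $\ell_i\ge\ell$ at time $t$, where $1\le\ell\le d/3$. A row halfway between strips carries total current $L$, so it always contains a bond with $I_z\ge1$. Apply (20) to this bond. At every later time, either $\mathcal N\ge1$ or some tip of strip $i$ has
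$$
|I_y|\ge\big(1+\min(\ell_i,d/3)\big)^\beta\ge\big(1+\max(\ell,\sqrt{n_y})\big)^\beta .
$$
By (6) and (15), $\theta_y\le Cb\Delta\log(2+n_y)$. The budget (14) then gives, for $b\ge b_0$,
$$
\begin{aligned}
t_r-t&\le\Delta L^{-2}+Cb\Delta\sum_{n\ge1}\frac{\log(2+n)}{(1+\max(\ell,\sqrt n))^{\beta b}}\\
&\le\Delta L^{-2}+\Delta(1+\ell)^{-\beta b/2}.
\end{aligned}
$$
Taking $\ell=1$ and $t=t_1$ gives $t_r-t_1\le e^{-cb}\Delta$. Taking $\ell=L^{3/(\beta b)}$ shows that all $\ell_i<L^{3/(\beta b)}$ at time $t_r-\Delta/L$. Hence $N\le L^{C/b}$ at that time.

To bound the resistance, write $I^0$ near each damaged region as the rotated gradient of a stream function on plaquettes. Replace this function, on the plaquettes adjacent to blown fuses, by its value on one of them. The new flow is admissible and vanishes on $K$. In strip $i$ it differs from $I^0$ by $O(\ell_i)$ on $O(\ell_i)$ bonds. The orthogonality used in (13) gives
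$$
R-R_0\le CL^{-2}\sum_i\ell_i^3\le L^{-2+C/b}.
$$
Since $R_0\to1$, the proof is complete. ∎

## IV. Conclusion

The scaling of time-to-failure with the first power of the disorder, observed in [2], is exact at weak disorder. It does not imply criticality, because it holds in both of the regimes found here. For $b\le2$, which includes Joule heating, rupture is preceded by almost extensive damage over a time much longer than $\Delta$. For large $b$, it is carried by a few straight cracks and gives no macroscopic warning.

Several questions remain open. Theorems 2 and 3 concern axial loading and disorder that decreases with $L$. They do not cover the tilted lattice, or the limit $L\to\infty$ at fixed $\Delta$. Theorem 2 establishes precursors, but not a power-law divergence of the resistance. Finally, our value of $b_0$ is large, so the prediction [8] that abrupt rupture starts immediately above $b=2$ is not settled for $2<b<b_0$.
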